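\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\ad}[1]{\smallskip\noindent(Ad #1):~}

\title{On the Well-Posedness of Stochastic Extensive Forms:\\
A Short Proof of the Order-Theoretic Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stochastic extensive form is well-posed iff its decision forest is up-discrete and regular.
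Rapsch (2025) obtains this theorem by a scenariowise reduction to the classical theory of
Al\'os-Ferrer, Kern, and Ritzberger. Here, it is proved directly from the axioms, using neither
the reduction nor the classical theorem. Existence of outcomes follows by comparing the
\emph{first deviations} of two outcomes from a strategy profile. For the converse, any chain of
nodes without an earliest element is turned into one explicit profile that has no outcome. The
scenariowise criterion and the characterisation of well-posed action path forms by well-ordered
time are recovered as well.
\end{abstract}

\section*{Introduction}

\subsection*{The classification of well-posedness}

Before an equilibrium of a dynamic game can be discussed, each strategy profile has to determine
what happens. This is automatic in finite games, but it can fail in continuous time, as the
examples of Simon and Stinchcombe \cite{SS89} show. Al\'os-Ferrer and Ritzberger
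\cite{AR05,AR08} developed a theory of extensive forms on arbitrary trees in which the question
can be posed in general. Their paper \cite{AR08}, with its correction written jointly with Kern
\cite{AKR11}, answers it in terms of the order of the tree alone; see also the monograph
\cite{AR16}. A different response is to restrict the strategies, as is done for totally ordered
time by Kawamori \cite{Kaw22}.

Rapsch \cite{Rap24,Rap25} introduces stochastic extensive forms, which have one tree for each
exogenous scenario, and classifies them as follows \cite[Corollary~2.3.13]{Rap25}: such a form is
well-posed iff its forest is weakly up-discrete, coherent, and regular, iff its forest is
up-discrete and regular. The proof has two layers. In the first, the restriction to each scenario
is shown to satisfy the classical axioms, and strategies and outcomes are transported back and
forth. The second layer, which contains the order theory, is quoted from
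\cite[Theorem~6 and Corollary~5]{AKR11}, and these results in turn build on \cite{AR08}. We know
of no other proof.

\subsection*{Joins and first deviations}

We replace both layers by one short argument. Two distinct outcomes $v,w$ of the same scenario
lie in a smallest common node $v\vee w$, and no profile lets both of them pass this node. Moreover,
along a single decision path, a profile can be prescribed freely, whatever the agents'
information. From there, each direction of the classification takes one paragraph.

If the forest is up-discrete and a profile has no outcome, then each outcome has a first move at
which it deviates from the profile. These moves form a chain. An outcome $v$ lying in all of them
and an outcome $w$ that obeys the profile where $v$ first deviates then give a contradiction.
No path is constructed recursively, and successor and limit stages are not distinguished.

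If some chain has no earliest node, we fix an outcome $w$ in all of its nodes. The agents leave
$w$ at the joins inside the chain's union and follow $w$ at all other moves on its path. This
profile has no outcome. It is a profile of the given form, so that no comparison with other forms
on the same tree is needed. Weak up-discreteness, coherence, and regularity enter neither
direction; they are related to up-discreteness separately, in a few lines.

The theorem is due to the authors cited above, and so are several ingredients. As we recall
\cite{AR08,AKR11}, the separation of two plays at a definite move appears there under the name
\emph{selectiveness} and is used to obtain regularity and uniqueness. Existence is studied there
through the nodes that a profile does not discard, and through the perfect information form on the
given tree. The equivalence of the order conditions is theirs as well. We have not compared those
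texts with ours line by line. That an information set meets each path at most once is
\cite[Proposition~13]{AR05}, called the Heraclitus property in \cite{Rap25}. Our existence
argument is akin to the textbook comparison of partial solutions of a recursion, and our profile
without outcome is in the spirit of the examples in \cite{SS89}. The contribution of this note is
the direct proof. It uses no outside result other than the axiom of choice and Hausdorff's
maximality principle.

\subsection*{Organisation of the note}

Section~\ref{sec:forms} contains the definitions and the three properties of strategy profiles on
which everything rests. Section~\ref{sec:wp} states the classification and two complements. The
proofs are collected in Appendix~\ref{app:proofs}.

\subsection*{Notations}

\begin{itemize}
\item[--] Sets of nodes are ordered by inclusion. Larger nodes come earlier in the game, so that
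the maximum of a chain is its earliest node.
\item[--] $\up x$ = the set of nodes containing $x$; $\down c$ = the set of nodes contained in $c$.
\item[--] $\bigcup K$, $\bigcap K$ = the union and the intersection of the members of $K$. The
intersection of an empty family of subsets of $W$ is $W$.
\end{itemize}

\section{Extensive forms on decision forests}\label{sec:forms}

In this section, we recall the part of the model of \cite{Rap25} that well-posedness depends on.
We then describe what a strategy profile can do at one move and along one path.

\subsection{Decision forests}

\begin{definition}[cf.\ {\cite[Definition~1.1.3]{Rap25}}]
A \emph{decision forest} on a set $W$ of \emph{outcomes} is a non-empty set $F$ of subsets of $W$,
called \emph{nodes}, such that:
\begin{enumerate}
\item for each $x\in F$, $\up x$ is a chain with a maximum;
\item $w\mapsto K_w=\{x\in F\mid w\in x\}$ is a bijection from $W$ onto the set of maximal chains
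in $F$.
\end{enumerate}
A \emph{move} is a node that strictly contains another node, and $X$ is the set of moves. The
maximal nodes are the \emph{roots}. We write them as $W_\omega$, indexed by the \emph{scenarios}
$\omega\in\Omega$, and call $T_\omega=\down W_\omega$ the \emph{tree} of scenario $\omega$.
\end{definition}

\begin{lemma}\label{lem:forest}
In a decision forest, the following holds true.
\begin{enumerate}
\item\label{lem:forest.chain} Every chain is contained in some $K_w$; that is, its nodes have a
common outcome. Any two nodes are nested or disjoint.
\item\label{lem:forest.disjoint} Distinct outcomes lie in disjoint nodes.
\item\label{lem:forest.below} For every move $x$ and every $w\in x$, there is a node $y$ with
$w\in y\subsetneq x$.
\end{enumerate}
\end{lemma}

In particular, the roots partition $W$. Part~\ref{lem:forest.chain} is used below without further
reference.

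\subsection{Choices and strategies}

A \emph{choice} is a non-empty union $c$ of nodes. It is \emph{available} at the nodes in
\[ P(c)=\{x\in F\mid \exists y\in\down c\colon \up x=\up y\setminus\down c\}. \]
Thus, a node at which $c$ is available is a move and is not contained in $c$. Consider a triple
$\F=(F,I,C)$, where $F$ is a decision forest, $I$ is a set of agents, and $C=(C^i)_{i\in I}$ is a
family of sets of choices. For $x\in X$, let
\[ A^i(x)=\{c\in C^i\mid x\in P(c)\},\qquad J(x)=\{i\in I\mid A^i(x)\neq\emptyset\}. \]
We call $A^i(x)$ the \emph{menu} of $i$ at $x$. The set $J(x)$ of active agents may be empty or
infinite.

\begin{definition}\label{def:form}
$\F$ is an \emph{extensive form} iff, for all $\omega\in\Omega$, these axioms are satisfied:
\begin{enumerate}
\item[1.] If $x\in X\cap T_\omega$, $i\in I$, and $c,c'\in A^i(x)$, then $c\cap W_\omega$ and
$c'\cap W_\omega$ are equal or disjoint.
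\item[2.] If $x\in X$ and $c^i\in A^i(x)$ for all $i\in J(x)$, then
$x\cap\bigcap_{i\in J(x)}c^i\neq\emptyset$.
\item[$3'$.] If $y,y'\in T_\omega$ are disjoint, then there are $x\in X\cap T_\omega$, $i\in I$,
and $c,c'\in A^i(x)$ with $y\subseteq x\cap c$, $y'\subseteq x\cap c'$, and
$c\cap c'\cap W_\omega=\emptyset$.
\item[4.] If $x\in X$, $i\in J(x)$, and $y\subsetneq x$ is a node, then some $c\in A^i(x)$
contains $y$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{strategy} $s^i$ of agent $i$ selects one element from each of $i$'s non-empty menus. The
element selected from $A^i(x)$ is written $s^i(x)$, so that equal menus receive equal choices. A
\emph{profile} is a family $s=(s^i)_{i\in I}$ of strategies.
\end{definition}

\begin{remark}
Every stochastic extensive form is an extensive form in this sense: each axiom above is implied
by the one with the same number in \cite[Definition~2.1.1]{Rap25}. The strategies are also the
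same. In \cite[Definition~2.1.7]{Rap25}, they select an available choice at each information set,
and an information set is a class of random moves having the same menu. Since choices are required
to be complete there, the menu at a random move is the menu at each of its values. Information
sets therefore correspond one-to-one to non-empty menus. Random moves, $\sigma$-algebras, and
reference choices play no further role for us.
\end{remark}

\subsection{Profiles at a move and along a path}

For a profile $s$ and a move $x$, the set of outcomes that \emph{obey $s$ at $x$} is
\[ s[x]=x\cap\bigcap_{i\in J(x)}s^i(x). \]

\begin{lemma}\label{lem:key}
Let $\F$ be an extensive form.
\begin{enumerate}
\item\label{lem:key.branch} For every profile $s$ and move $x$, the set $s[x]$ is non-empty and
contains each node $y\subsetneq x$ that it meets.
\item\label{lem:key.join} Any two distinct outcomes $v,w$ in the same root lie in a smallest
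common node, their \emph{join} $v\vee w$. It is a move, and no profile $s$ satisfies
$v,w\in s[v\vee w]$.
\item\label{lem:key.steer} Let $K$ be a chain of moves, and let $v_x\in x$ for each $x\in K$. Then
there is a profile $s$ with $v_x\in s[x]$ for all $x\in K$.
\end{enumerate}
\end{lemma}

In Part~\ref{lem:key.steer}, the outcomes $v_x$ need not be related to each other. The proof of
the classification uses the four axioms only through this lemma.

\section{Well-posedness}\label{sec:wp}

We first define well-posedness and the order conditions, and then state the classification. The
last subsection deals with single scenarios and with action paths.

\subsection{Histories and induced outcomes}

A \emph{history} is a non-empty chain $h$ of nodes that is upward closed and not a maximal chain.
For a profile $s$ and $w\in\bigcap h$, let
\[ R(w,s\mid h)=\bigcap\Big\{s^i(x)~\Big|~x\in X,\ i\in J(x),\ w\in x\subseteq\bigcap h\Big\}. \]
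The outcome $w$ is \emph{compatible with $s$ given $h$} iff $w\in R(w,s\mid h)$. Equivalently,
$w\in s[x]$ for every move $x$ with $w\in x\subseteq\bigcap h$.

\begin{definition}[cf.\ {\cite[Definition~2.3.7]{Rap25}}]\label{def:wp}
$\F$ is \emph{well-posed} iff, given any history $h$, it has the following properties:
\begin{enumerate}
\item[(a)] \emph{Attainability.} Each $w\in\bigcap h$ is compatible with some profile.
\item[(b)] \emph{Existence.} Each profile has a compatible outcome in $\bigcap h$.
\item[(c)] \emph{Uniqueness.} Each profile $s$ has at most one compatible outcome
$w\in\bigcap h$, and such an outcome satisfies $R(w,s\mid h)\cap\bigcap h=\{w\}$.
\end{enumerate}
\end{definition}

\begin{remark}
In \cite{Rap25}, the last equation is printed as $R(w,s\mid h)=\{w\}$. It has to be read relative
to $\bigcap h$, as above, since a choice also contains outcomes from other scenarios and other
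moves. For instance, let $W=\{1,2\}\times\{a,b\}$, with the two roots $\{\omega\}\times\{a,b\}$
and the four singletons as nodes. Let one uninformed agent have the choices $\{1,2\}\times\{a\}$
and $\{1,2\}\times\{b\}$. In this finite one-shot problem, $R(w,s\mid h)$ always has two elements,
so the classification would be false under the literal reading. The proof of
\cite[Theorem~2.3.11]{Rap25} likewise intersects $R(w,s\mid h)$ with the scenario's root.
\end{remark}

\subsection{The classification}

The following notions are taken from \cite{AR08}. A \emph{continuation} of a history $h$ is a set
$K_w\setminus h$ with $h\subseteq K_w$. A decision forest is
\begin{itemize}
\item[--] \emph{up-discrete} iff each non-empty chain has a maximum;
\item[--] \emph{weakly up-discrete} iff, for each move $x$, each maximal chain in
$\down x\setminus\{x\}$ has a maximum;
\item[--] \emph{coherent} iff each history that lacks a minimum has some continuation with a
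maximum;
\item[--] \emph{regular} iff $\up x\setminus\{x\}$ has an infimum whenever the node $x$ is not a
root.
\end{itemize}

\begin{thm}\label{thm:main}
Let $\F=(F,I,C)$ be an extensive form, for instance a stochastic extensive form. Then $\F$
satisfies attainability and uniqueness, and $F$ is regular. Moreover, the following statements are
equivalent:
\begin{enumerate}
\item\label{main.wp} $\F$ is well-posed.
\item\label{main.weak} $F$ is weakly up-discrete, coherent, and regular.
\item\label{main.udreg} $F$ is up-discrete and regular.
\item\label{main.ud} $F$ is up-discrete.
\item\label{main.root} For each root $W_\omega$ that is a move, each profile has a compatible
outcome given $\{W_\omega\}$.
\end{enumerate}
\end{thm}

The equivalence of the first three statements is \cite[Corollary~2.3.13]{Rap25}, and attainability
is \cite[Theorem~2.3.9]{Rap25}. Statement~\ref{main.root} records what the proof of necessity
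uses: it suffices that outcomes exist when play starts at a root.

\subsection{Scenarios and action paths}

The scenariowise criterion \cite[Theorem~2.3.11]{Rap25} is not needed for Theorem~\ref{thm:main}.
Since it is stated there for the wider class of pseudo-extensive forms, in which Axiom~$3'$ is
weakened, we include a condensed version of Rapsch's argument. It requires none of the
axioms.\footnote{The separate question of the forests on which \emph{all} pseudo-extensive forms
satisfy existence, see \cite[Corollary~2.3.12]{Rap25}, is not treated in this note.} For
$\omega\in\Omega$, let $\F_\omega=(T_\omega,I,C_\omega)$, where
$C^i_\omega=\{c\cap W_\omega\mid c\in C^i\}\setminus\{\emptyset\}$.

\begin{proposition}\label{prop:scenario}
A triple $\F=(F,I,C)$ has any one of the Properties~(a), (b), (c) in Definition~\ref{def:wp} iff
$\F_\omega$ has that property for all $\omega\in\Omega$.
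\end{proposition}

Finally, let $\T$ be a totally ordered set of times, $\A$ a set of actions, and
$W\subseteq\Omega\times\A^\T$. For $t\in\T$ and $w=(\omega,f)\in W$, let
\[ x_t(w)=\{(\omega,g)\in W\mid g(u)=f(u)\text{ for all }u<t\}. \]
In an \emph{action path forest} \cite[Subsection~1.2.4]{Rap25}, the nodes are these sets and the
singletons, and it is assumed that $x_t(w)=x_u(w)$ with $t\neq u$ occurs only if
$x_t(w)=\{w\}$. Let $\T^\ast$ be the set of all $t\in\T$ such that $|x_t(w)|\ge2$ for some
$w\in W$.

\begin{corollary}\label{cor:time}
An extensive form on an action path forest is well-posed iff $\T^\ast$ is well-ordered.
\end{corollary}

This contains \cite[Theorem~2.3.14]{Rap25}: a well-ordered $\T$ is sufficient for well-posedness,
and it is necessary if $\T^\ast=\T$.

\section*{Conclusion}

The classification of well-posed stochastic extensive forms rests on the three properties in
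Lemma~\ref{lem:key}. Joins give uniqueness and regularity. Up-discreteness provides first
deviations, and these give existence. The freedom to prescribe a profile along a path gives
attainability and the necessity of up-discreteness. As each step takes place within one tree, the
stochastic case requires no more work than the classical one, which it contains.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Section~\ref{sec:forms}}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
(Ad \ref{lem:forest.chain}):~ By Hausdorff's principle, any chain extends to a maximal one, which
is some $K_w$. Two nodes sharing an outcome $w$ belong to the chain $K_w$.

\ad{\ref{lem:forest.disjoint}}If $v\neq w$, then $K_v$ and $K_w$ are distinct maximal chains, so
their union is not a chain. Hence, some $y\in K_v$ and $y'\in K_w$ are not nested, and are thus
disjoint.

\ad{\ref{lem:forest.below}}Otherwise $K_w\subseteq\up x$, and any node strictly contained in $x$
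would extend the maximal chain $K_w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
(Ad \ref{lem:key.branch}):~ By Axiom~2, $s[x]\neq\emptyset$. Suppose that a node $y\subsetneq x$
meets $s[x]$, and let $i\in J(x)$. By Axiom~4, some $c\in A^i(x)$ contains $y$. Then $c$ and
$s^i(x)$ meet within $y$, and Axiom~1 yields $y\subseteq s^i(x)$.

\ad{\ref{lem:key.join}}Apply Axiom~$3'$ to disjoint nodes $y\ni v$ and $y'\ni w$, obtaining
$x,i,c,c'$. No choice in $A^i(x)$ contains both $v$ and $w$: by Axiom~1, it would agree within the
root with both $c$ and $c'$, which are disjoint there. Hence, no $s[x]$ contains both outcomes,
and, by Axiom~4, neither does any node strictly contained in $x$. As all nodes containing $v$ and
$w$ are comparable with $x$, the move $x$ is the smallest of them.

\ad{\ref{lem:key.steer}}For $x\in K$ and $i\in J(x)$, Lemma~\ref{lem:forest},
Part~\ref{lem:forest.below}, and Axiom~4 provide $c^i_x\in A^i(x)$ with $v_x\in c^i_x$. If $i$ is
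active at two members $y\subsetneq x$ of $K$, then $A^i(x)\neq A^i(y)$. Indeed, by Axiom~4, some
$c\in A^i(x)$ contains $y$, and such a choice is not available at $y$. Thus, setting
$s^i(x)=c^i_x$ prescribes at most one element of each menu. On the remaining menus, choose
arbitrarily.
\end{proof}

\subsection{Section~\ref{sec:wp}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a history $h$, we write $B=\bigcap h$. This is a non-empty subset of one root. If $v,w\in B$
are distinct, then $v\vee w\subseteq B$, because every member of $h$ contains both.

\ad{attainability}Given $w\in B$, apply Lemma~\ref{lem:key}, Part~\ref{lem:key.steer}, to the
moves $x$ containing $w$, with $v_x=w$.

\ad{uniqueness}Let $w\in B$ be compatible with $s$ given $h$, and let $v\in B\setminus\{w\}$. Then
$w\in s[v\vee w]$, whence $v\notin s[v\vee w]$ by Lemma~\ref{lem:key}, Part~\ref{lem:key.join}.
So $v$ is neither compatible with $s$ given $h$ nor an element of $R(w,s\mid h)$.

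\ad{regularity}Let $x$ be a node other than a root, and let $h=\up x\setminus\{x\}$. If $x$ is not
the infimum of $h$, then $h$ has a lower bound $y\not\subseteq x$. Pick $w\in x$ and
$v\in y\setminus x$. The join $v\vee w$ strictly contains $x$, and it is contained in each member
of $h$. Hence, it is the minimum of $h$.

\ad{\ref{main.ud} $\Rightarrow$ \ref{main.wp}}Only existence remains to be shown. Suppose that no
outcome in $B$ is compatible with $s$ given $h$. By up-discreteness, each $w\in B$ then has a
\emph{first deviation} $d(w)$, the largest move $x$ with $w\in x\subseteq B$ and $w\notin s[x]$.
By this maximality and Lemma~\ref{lem:key}, Part~\ref{lem:key.branch}, all $w\in B$ and all nodes
$x$ satisfy
\[ (\ast)\qquad d(w)\subsetneq x\subseteq B\quad\Longrightarrow\quad d(w)\subseteq s[x]. \]
The first deviations form a chain. For if $d(v)$ and $d(w)$ were disjoint, $v\vee w$ would strictly
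contain both, and $(\ast)$ would give $v,w\in s[v\vee w]$. We can therefore pick an outcome $v$
lying in all first deviations, and then an outcome $w\in s[d(v)]$. Both belong to $B$, and
$d(v)\neq d(w)$ because $w\notin s[d(w)]$. By $(\ast)$,
\begin{align*}
d(w)\subsetneq d(v)\quad&\Longrightarrow\quad v\in d(w)\subseteq s[d(v)],\\
d(v)\subsetneq d(w)\quad&\Longrightarrow\quad w\in d(v)\subseteq s[d(w)].
\end{align*}
Either case contradicts the definition of $d$.

\ad{\ref{main.wp} $\Rightarrow$ \ref{main.root}}This is a special case of existence.

\ad{\ref{main.root} $\Rightarrow$ \ref{main.ud}}Suppose that $K\subseteq T_\omega$ is a non-empty
chain without maximum; in particular, $W_\omega$ is a move. Pick $w\in\bigcap K$, and let
\[ U=\bigcup K,\qquad Z=\{v\vee w\mid v\in U\setminus\{w\}\}. \]
Each member of $Z$ is contained in a member of $K$, hence in $U$. For $x\in Z$, choose $v_x$ with
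$v_x\vee w=x$; for all other moves $x\ni w$, let $v_x=w$. By Lemma~\ref{lem:key},
Parts~\ref{lem:key.steer} and~\ref{lem:key.join}, there is a profile $s$ such that all moves
$x\ni w$ satisfy
\[ (\dagger)\qquad w\in s[x]\quad\Longleftrightarrow\quad x\notin Z. \]
We show that every $u\in W_\omega$ lies in a move $x$ with $u\notin s[x]$, contrary to
Statement~\ref{main.root}.

If $u\notin U$, then $x=u\vee w$ is not in $Z$. By $(\dagger)$, $w\in s[x]$, and so
$u\notin s[x]$.

If $u\in U$, pick $y\in K$ with $u\in y$. As $K$ has no maximum, there is $v\in U\setminus y$.
Then $x=v\vee w$ belongs to $Z$ and strictly contains $y$. By $(\dagger)$, $w\in y\setminus s[x]$.
By Lemma~\ref{lem:key}, Part~\ref{lem:key.branch}, $y$ is disjoint from $s[x]$, and so
$u\notin s[x]$.

\ad{\ref{main.ud} $\Rightarrow$ \ref{main.udreg} $\Rightarrow$ \ref{main.weak}}Regularity has been
shown above. Weak up-discreteness and coherence only ask that certain non-empty chains have
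maxima.

\ad{\ref{main.weak} $\Rightarrow$ \ref{main.ud}}Suppose that $K$ is a non-empty chain without
maximum. The nodes containing $\bigcup K$ form a history $h$ disjoint from $K$. We claim that $h$
has a minimum. If not, coherence provides a continuation with a maximum $z$, so that
$h=\up z\setminus\{z\}$, and $\inf h$ exists by regularity. All members of $K$ are lower bounds of
$h$, whence $\inf h\in h$, a contradiction.

Let $x=\min h$ and $w\in\bigcap K$. The set $\{y\in K_w\mid y\subsetneq x\}$ includes $K$ and is a
maximal chain in $\down x\setminus\{x\}$. By weak up-discreteness, it has a maximum. This node
belongs to $h$ and is strictly smaller than $x$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scenario}]
Whether a choice $c$ is available at $x\in T_\omega$ depends only on which nodes of $T_\omega$ it
contains, hence only on $c\cap W_\omega$. The menus $A^i_\omega(x)$ of $\F_\omega$ thus satisfy
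\[ A^i_\omega(x)=\{c\cap W_\omega\mid c\in A^i(x)\},\qquad
A^i(x)=\{c\in C^i\mid c\cap W_\omega\in A^i_\omega(x)\}. \]
So two moves in $T_\omega$ have equal menus in $\F$ iff they have equal menus in $\F_\omega$.
Consequently, $s^i_\omega(x)=s^i(x)\cap W_\omega$ maps the profiles of $\F$ onto those of
$\F_\omega$. Every history $h$ lies in a single tree $T_\omega$, and passing from $s$ to
$s_\omega$ leaves the sets $R(w,s\mid h)\cap\bigcap h$ unchanged. Properties~(a), (b), and~(c)
refer to profiles only through these sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
For $w\in W$, the set $\T(w)=\{t\in\T\mid |x_t(w)|\ge2\}$ is an initial segment of $\T$, and
$t\mapsto x_t(w)$ is strictly decreasing on it. The chain $K_w$ consists of these nodes and the
last node $\{w\}$. As every chain lies in some $K_w$, the forest is up-discrete iff all $\T(w)$
are well-ordered. Since they are initial segments, this holds iff their union $\T^\ast$ is
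well-ordered. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
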